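\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathsf H}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Threshold for Linear Specific Heat\\ in L\'evy and Power-Law Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the low temperature entropy of two Ising spin glasses in which a spin has of order $t^{-\alpha}$ couplings larger than $t$, where $0<\alpha<2$. One is the mean-field L\'evy model. The other lives on $\mathbb Z^d$, $d\ge2$, and has Gaussian couplings of size $|x-y|^{-d/\alpha}$. In both models we prove that the entropy per spin is of order $T$ if and only if $\alpha<1$. For $1<\alpha<2$, it is at most of order $T^\alpha$, up to a logarithmic factor on the lattice. For $\alpha=1$, it is smaller than $T$ by a power of $\ln(1/T)$. The last case includes the $r^{-3}$ decay of the RKKY interaction in three dimensions. The same threshold decides whether the distribution of local fields has a hole at the origin.
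\end{abstract}

\section{Introduction}

Magnetic impurities in a metal interact through the RKKY coupling, which has an oscillating sign and decays like $r^{-3}$. The early theory of these alloys, due to Marshall \cite{Marshall} and Klein--Brout \cite{KB,Klein}, treats the spins as Ising variables in random local fields whose density is positive at zero. This gives a specific heat proportional to the temperature $T$. The same interaction led Cizeau--Bouchaud \cite{CB} to the L\'evy spin glass, a mean-field model whose couplings have a power-law tail of index $\alpha$. The RKKY decay corresponds to $\alpha=1$.

A competing heuristic comes from the work of Efros--Shklovskii \cite{ES} on the Coulomb glass. Two spins with small local fields cannot share a strong satisfied bond, since flipping both would lower the energy. When the interaction decays slowly, this constraint should open a hole in the field distribution; see \cite{PP,MW}, and \cite{BKS} for simulations. The decay $r^{-3}$ in three dimensions is borderline, and a logarithmic hole has been predicted there \cite{KV,BSE}. These arguments treat a few spins at a time and neglect correlations. They do not determine the entropy, which receives contributions from excitations of every size. For the L\'evy model, the replica symmetric calculation does not help either, as it produces a negative entropy \cite{JEM}.

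The rigorous study of the L\'evy model began with Jagannath--Lopatto \cite{JL}, who proved that the free energy converges for $1<\alpha<2$. Chen--Kim--Sen \cite{CKS} then solved the high temperature regime and obtained a variational formula at every temperature. For $\alpha\le1$ they found the leading term of the free energy. That term comes from the heaviest bonds and says nothing about the entropy. The M\'ezard--Parisi formula for diluted models has since been proved \cite{OpenAI,Panchenko}, but we know of no low temperature asymptotics extracted from it. The closest rigorous work on lattices is that of Franz--Parisi--Ricci-Tersenghi \cite{FPR}. On their way to replica symmetry breaking in one-dimensional long-range models, they show that thermally active bonds occur in large groups.

In this paper we decide when the linear law holds, both in the L\'evy model and in every dimension $d\geq 2$. The entropy is of order $T$ exactly when $\alpha<1$. On the lattice this is the condition that the couplings are absolutely summable. In particular, the linear law fails for the three-dimensional Ising spin glass with Gaussian couplings of size $r^{-3}$. The proofs work at positive temperature, for the unperturbed Gibbs measure, and assume nothing about its pure states. For $\alpha\ge1$ we prove upper bounds only; see Section \ref{open}.

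The main idea is to run the Efros--Shklovskii argument on the marginal law of a random set of spins. The cost of flipping one of these spins includes the response of all the spins outside the set. The entropy is an integral of functions of such costs, so collective excitations are accounted for. The costs are also affine in the couplings inside the set. After a gauge transformation, strengthening a bond never lowers the Gibbs weight, and this replaces the independence assumed in the heuristic.

Several tools are borrowed. The gauge transformation is classical \cite{Nishimori}, and the law it induces on the couplings is also used in \cite{EA}. Writing entropy as an integral over the density of revealed spins, and the decorrelation caused by revealing them, come from coding theory \cite{MMU,Montanari}. The critical value of a single bond is a standard device for short-range models \cite{NS}.

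\section{Main Results and Open Problems}

Fix $0<\alpha<2$. Let $V$ be a set of $n$ sites with couplings $J_{xy}=a_{xy}g_{xy}$, where the $g_{xy}$ are i.i.d.\ standard Gaussian. We consider two choices of the scales $a_{xy}$.
\begin{itemize}
\item \emph{The L\'evy model.} Here $V=\{1,\dots,n\}$ and $a_{xy}=n^{-1/\alpha}\xi_{xy}$. The $\xi_{xy}$ are positive, i.i.d.\ and independent of $g$, and $u^\alpha\P(\xi>u)$ has a positive finite limit as $u\to\infty$. Up to a rescaling of the temperature, this is the model of \cite{CKS} with disorder $\xi g$. The symmetric $\alpha$-stable law has this form.
\item \emph{The lattice model.} Here $V=\{1,\dots,L\}^d$ with $d\ge2$, and $a_{xy}=|x-y|^{-d/\alpha}$.
\end{itemize}
At temperature $T=1/\beta$, the Gibbs measure on $\{-1,1\}^V$ is
\[
G(\sigma)=Z^{-1}\exp\Bigl(\beta\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y\Bigr).
\]
We write $\P$ and $\E$ for the joint law of the disorder and one sample $\sigma$ from $G$. The entropy per spin is
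\[
S_n(T)=-\frac1n\E\ln G(\sigma),\qquad \overline s(T)=\limsup_{n\to\infty}S_n(T),\qquad \underline s(T)=\liminf_{n\to\infty}S_n(T).
\]
The specific heat is $TS_n'(T)$, so a linear specific heat means an entropy of order $T$. The local field at $x$ is $h_x^V=\sigma_x\sum_{y\ne x}J_{xy}\sigma_y$. Its density at the origin, at resolution $T$, is measured by
\[
\rho_n(T)=\frac1{nT}\sum_{x\in V}\P(|h^V_x|\le T).
\]
In all statements, $T$ is smaller than a constant, and $c,C>0$ do not depend on $T$.

\subsection{Case $1<\alpha<2$}

\begin{theorem}\label{thm:above}
Assume $1<\alpha<2$.
\begin{enumerate}
\item[$(i)$] In the L\'evy model, $\overline s(T)\le CT^\alpha$. Moreover, $\limsup_{n}\P(h_1^V\le t)\le Ct^\alpha$ for every $t\ge T$.
\item[$(ii)$] In the lattice model, $\overline s(T)\le CT^\alpha\ln^{2+\alpha}(1/T)$.
\end{enumerate}
\end{theorem}

The exponent $\alpha$ is the one suggested by pair stability. A spin has of order $t^{-\alpha}$ bonds larger than $t$, and only a bounded number of them should lead to spins with field below $t$.

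\begin{remark}
For $1<\alpha<2$, the limit $F(\beta)$ of $n^{-1}\E\ln Z$ exists and is the same for all the disorder laws of \cite{CKS}, by Appendix D there. By convexity, the entropy converges to $F-\beta F'$ wherever $F$ is differentiable. Since the entropy is monotone in $T$, the entropy bound in $(i)$ holds for all those laws, including the Pareto law.
\end{remark}

\subsection{Case $0<\alpha\le1$}

At $\alpha=1$, pair stability at a single scale only suggests a bound of order $T$. The gain below is accumulated over the scales between $T$ and $\sqrt T$.

\begin{theorem}\label{thm:one}
Assume $\alpha=1$. In both models, for every $\gamma<1/2$ there is $C$ such that
\[
\overline s(T)\le \frac{CT}{\ln^{\gamma}(1/T)}.
\]
\end{theorem}

\begin{theorem}\label{thm:below}
Assume $0<\alpha<1$. In both models,
\[
cT\le\underline s(T)\le\overline s(T)\le CT\qquad\text{and}\qquad\liminf_{n\to\infty}\rho_n(T)\ge c.
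\]
\end{theorem}

We will see in \eqref{lower} that $T\rho_n(T)\le CS_n(T)$. The three theorems therefore give the following dichotomy.

\begin{corollary}
In both models, if $\alpha<1$, then $\underline s(T)/T$ and $\liminf_n\rho_n(T)$ stay bounded away from zero as $T\downarrow0$. If $\alpha\ge1$, then $\overline s(T)/T$ and $\limsup_n\rho_n(T)$ tend to zero.
\end{corollary}

\subsection{Open Problems}\label{open}
\begin{enumerate}
\item We have no matching lower bound for $\alpha\geq1$. Marginal stability \cite{MW} suggests that $T^\alpha$ is the true order for $1<\alpha<2$. We do not expect the range $\gamma<1/2$ in Theorem \ref{thm:one} to be optimal.
\item Our proofs vary the couplings one at a time. In the true RKKY interaction, the couplings are deterministic functions of random positions, and that model is not covered.
\end{enumerate}

\subsection{Structure of the Paper}
Section \ref{sec:gauge} collects the basic identities. Section \ref{sec:excl} proves that a spin with a small cost is unlikely to be strongly coupled to many other such spins. Sections \ref{sec:above}, \ref{sec:one} and \ref{sec:below} prove Theorems \ref{thm:above}, \ref{thm:one} and \ref{thm:below}, respectively.

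\section{Gauge Transformation and Pinning}\label{sec:gauge}

We put $\ell=\ln(1/T)$. The limit $n\to\infty$ is always taken first. Thus $o(1)$, and the meaning of ``$n$ large'', may depend on every other parameter. We write $\Ent$ for Shannon entropy under $G$ at fixed disorder. For a pair $e=\{x,y\}$, set $\sigma_e=\sigma_x\sigma_y$. For $D\subset V$, let $\partial D$ be the set of pairs with exactly one end in $D$.

In both models, $\E\#\{y:a_{xy}\ge t\}\le Ct^{-\alpha}$. In the L\'evy model, the density $f_n(u)=\E[a^{-1}\phi(u/a)]$ of a coupling, where $\phi$ is the standard Gaussian density, satisfies
\begin{equation}\label{density}
nf_n(u)\le C|u|^{-1-\alpha},\qquad nf_n(u)\ge c|u|^{-1-\alpha}.
\end{equation}
The first bound always holds. The second holds for large $n$ on any compact subset of $\mathbb R\setminus\{0\}$. Both follow by splitting the range of $a/|u|$ dyadically.

\subsection{The Gauge-Fixed Couplings}
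Define
\[
\tau_e=J_e\sigma_e,\qquad\tau(\partial D)=\sum_{e\in\partial D}\tau_e,\qquad \Xi(\tau)=\sum_{D\subset V}e^{-2\beta\tau(\partial D)}.
\]
Note that $|\tau_e|=|J_e|=a_e|g_e|$.

\begin{lemma}\label{lem:gauge}
The law of $(a,\tau)$ has density $2^n/\Xi(\tau)$ with respect to the law of $(a,J)$. This density is nondecreasing in every coordinate of $\tau$.
\end{lemma}
\begin{proof}
We have $G(\sigma)=1/\Xi(\tau)$. For each of the $2^n$ values of $\sigma$, the map $J\mapsto\tau$ preserves the law of $J$ given $a$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\mathcal F$ be generated by $a$ and $(\tau_f)_{f\ne e}$. For an $\mathcal F$-measurable interval $I$,
\[
\P(\tau_e\in I\mid\mathcal F)\le C|I|\,a_e^{-1}\,\E\bigl[1+|g_e|\bigm|\mathcal F\bigr].
\]
\end{lemma}
\begin{proof}
Given $\mathcal F$, the variable $X=\tau_e/a_e$ has a density $\phi w$ with $w$ nondecreasing. Hence $\P(X\ge u\mid\mathcal F)\ge w(u)\int_u^\infty\phi$. Since $\phi(u)\le C(1+u_+)\int_u^\infty\phi$, we get
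\[
\phi(u)w(u)\le C(1+u_+)\P(X\ge u\mid\mathcal F)\le C\E[1+|X|\mid\mathcal F].\qedhere
\]
\end{proof}

We also need a fact in the original variables. For each pair $e$, there is $\theta_e$ depending only on the other couplings such that $G(\sigma_e=\pm1)$ is proportional to $e^{\pm\beta(J_e+\theta_e)}$. Consequently,
\begin{equation}\label{bond}
\int_{\mathbb R}\Ent(\sigma_e)\,dJ_e=CT.
\end{equation}
In particular, $\E\Ent(\sigma_e)\le CT$ for nearest neighbors in the lattice model.

\subsection{Costs and Entropy}
For $B\subset W\subset V$, let $G_W$ be the marginal of $G$ on $W$, and let $\sigma^B$ be $\sigma$ with the spins in $B$ reversed. The \emph{cost} $h_B^W$ is defined by
\[
e^{-2\beta h^W_B}=\frac{G_W(\sigma^B)}{G_W(\sigma)}=\frac{\sum_{D\cap W=B}e^{-2\beta\tau(\partial D)}}{\sum_{D\cap W=\emptyset}e^{-2\beta\tau(\partial D)}}.
\]
For $W=V$ and $B=\{x\}$ this is the local field. When $W$ is understood, we write $h_x$ and $h_{xy}$ for the costs of $\{x\}$ and $\{x,y\}$. Two properties are immediate. First,
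\begin{equation}\label{affine}
\text{if $e\subset W$, then $h_B^W$ is affine in $\tau_e$ with slope $\1_{\{e\in\partial B\}}$.}
\end{equation}
Second, for any function $\Phi\ge0$ of the disorder and of the spins in $W$,
\begin{equation}\label{flip}
\E\bigl[e^{-2\beta h_B^W}\Phi(\sigma^B)\bigr]=\E\Phi(\sigma).
\end{equation}
It follows that, conditionally on the disorder, $\P(h_B^W\le-u)\le e^{-2\beta u}$.

Now let $W$ contain each site independently with probability $p$, independently of everything else. For a quantity $\Phi_x$ attached to the sites of $W$, put
\[
\E_*\Phi_x=\frac1n\E\sum_{x\in W}\Phi_x,
\]
and write $\P_*$ for the corresponding measure, which has total mass $p$. Define
\[
\eta(p)=p^{-1}\E_*\Ent(\sigma_x\mid\sigma_{W\setminus\{x\}})=p^{-1}\E_*\ln(1+e^{-2\beta h_x}).
\]
The function $\eta$ is nonincreasing and bounded by $\ln 2$. Order the sites by i.i.d.\ uniform labels and apply the chain rule. This gives
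\begin{equation}\label{area}
S_n(T)=\int_0^1\eta(p)\,dp.
\end{equation}
By Fatou's lemma, it is enough to bound $\limsup_n\eta(p)$ for each fixed $p$. We also obtain
\begin{equation}\label{lower}
S_n(T)\ge\eta(1)\ge cT\rho_n(T).
\end{equation}
Finally, let $\omega(h)=(1+\beta h)e^{-2\beta h}\1_{\{h\ge0\}}$, so that $\omega\le1$. Using \eqref{flip} to move the negative values of $h_x$ to the positive axis, we find
\begin{equation}\label{omega}
\E\ln(1+e^{-2\beta h_x})\le C\,\E\omega(h_x),\qquad p\,\eta(p)\le C\,\E_*\omega(h_x).
\end{equation}

\section{Establishing the Exclusion Inequality}\label{sec:excl}

Fix $p\in(0,1]$ and set
\[
\eps_0=5T\ell,\qquad t_0=20T\ell,\qquad\delta=p\,\ell^{-2}.
\]
Then $\omega(h)\le C\ell T^{10}$ for $h>\eps_0$. For $x\in W$, let $z(x)$ be the site of $W\setminus\{x\}$ that maximizes $a_{xz}$, with ties broken by a fixed rule. Let $b_x$ be the maximal value, with $b_x=0$ if $W=\{x\}$. In both models, for large $n$,
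\begin{equation}\label{btail}
\P(b_x\le u\mid x\in W)\le C\exp(-cpu^{-\alpha}),\qquad u\ge\delta.
\end{equation}
Define
\[
Y_x=\{y\in W\setminus\{x,z(x)\}:a_{xy}\ge t_0\},\qquad
\Lambda_x=\#\{y\in Y_x:|g_{xy}|\le1,\ h_y\le a_{xy}\}.
\]
Thus $\Lambda_x$ counts the sites whose cost is below the scale of their bond to $x$.

\begin{proposition}\label{prop:excl}
For $K\ge0$ and large $n$,
\begin{equation}\label{excl1}
\E_*[\omega(h_x);\Lambda_x\ge K]\le C\ell e^{-cK}+CT^9.
\end{equation}
If $\alpha=1$, then also
\begin{equation}\label{excl2}
\E_*[\omega(h_x);\Lambda_x\ge K]\le CT\ell^4e^{-cK}+CT^9.
\end{equation}
\end{proposition}

\begin{proof}
Condition on $a$ and $W$, and fix $x\in W$. For $y\in Y_x$, put $\Delta_y=h_{xy}-h_x$. Call $y$ a \emph{candidate} if $|g_{xy}|\le1$ and $\Delta_y\le a_{xy}$, and let $\Lambda'$ be the number of candidates. Reversing $\sigma_x$ sends $h_x$ to $-h_x$ and $\Delta_y$ to $h_y$. So \eqref{flip} gives
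\begin{equation}\label{flipped}
\E[\omega(h_x);\Lambda_x\ge K]\le C\ell\,\P(-\eps_0\le h_x\le0,\ \Lambda'\ge K)+C\ell T^{10}.
\end{equation}
Call $y\in Y_x$ \emph{marked} if $\Delta_y<-a_{xy}/2$. If $h_x\le0$ and $y$ is marked, then $h_{xy}<-t_0/2$. The probability that this happens for some $y$ is at most $|Y_x|e^{-\beta t_0}=|Y_x|T^{20}$, which has mean at most $CT^{18}$. It remains to bound the probability of
\[
\mathcal E=\{-\eps_0\le h_x\le0,\ \Lambda'\ge K,\ \text{no site is marked}\}.
\]

By \eqref{affine}, raising $\tau_{xy}$ by $v$, where $y\in W$, raises $h_x$ by $v$, lowers $\Delta_y$ by $v$, and leaves every other $\Delta_{y'}$ unchanged. Take $I\subset Y_x$, and consider the part of $\mathcal E$ on which all sites of $I$ are candidates. On this part, raise $\tau_{xy}$ by $2a_{xy}$ for each $y\in I$. In the image, the set of marked sites is exactly $I$, so the images for different $I$ are disjoint. All of them lie in the event
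\[
\mathcal E'=\Bigl\{h_x-2\sum_{y\text{ marked}}a_{xy}\in[-\eps_0,0]\Bigr\}.
\]
We have $\phi(u+2)\ge e^{-4}\phi(u)$ for $|u|\le1$. By Lemma \ref{lem:gauge}, the translation therefore multiplies probability by at least $e^{-4|I|}$. Summing over $I$,
\[
\P(\mathcal E')\ge\E\bigl[\1_{\mathcal E}(1+e^{-4})^{\Lambda'}\bigr]\ge(1+e^{-4})^K\,\P(\mathcal E).
\]
Since $\P(\mathcal E')\le1$, this proves \eqref{excl1}.

The marks do not depend on $\tau_{xz(x)}$, because $z(x)\notin Y_x$. Hence $\mathcal E'$ confines $\tau_{xz(x)}$ to an interval of length $\eps_0$ determined by the other coordinates. Lemma \ref{lem:flat} gives $\P(\mathcal E')\le C\eps_0/b_x$. For $\alpha=1$, we average over $a$ and $W$ and use \eqref{btail} to get
\[
\P_*(\mathcal E')\le Cp\eps_0/\delta+Ce^{-c\ell^2}\le CT\ell^3.
\]
Together with \eqref{flipped}, this proves \eqref{excl2}.
\end{proof}

Say that $x$ and $y$ are \emph{$t$-linked} if $a_{xy}\ge t$ and $|g_{xy}|\le1$. The next lemma says that a large set has many internal links.

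\begin{lemma}\label{lem:geom}
Fix a small $t>0$. With probability $1-o(1)$, the following holds for all $Q\subset V$ and $k\geq0$. If each site of $Q$ is $t$-linked to at most $k$ sites of $Q$, then
\[
|Q|\le Ct^\alpha\bigl(k+\ln(1/t)\bigr)n.
\]
\end{lemma}
\begin{proof}
Fix $Q$ of size $q\ge C_0t^\alpha\ln(1/t)n$. The number of $t$-linked pairs in $Q$ is a sum of independent Bernoulli variables. Its mean is at least $ct^{-\alpha}q^2/n$. This is clear in the L\'evy model. On the lattice, tile $V$ by at most $Ct^\alpha n$ boxes of diameter at most $t^{-\alpha/d}$, and apply the Cauchy--Schwarz inequality to the numbers of sites of $Q$ in the boxes.

By the Chernoff bound, the count is below half its mean with probability at most $\exp(-ct^{-\alpha}q^2/n)$. If $C_0$ is large, this is at most $e^{-q}(en/q)^{-q}$, so a union bound over $Q$ applies. On the resulting event, $kq\ge ct^{-\alpha}q^2/n$ for every such $Q$.
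\end{proof}

\section{Establishing the Entropy Bound for $1<\alpha<2$}\label{sec:above}

\subsection{Proof of Theorem \ref{thm:above}$(ii)$}
Choose $K=C\ell$ so that the right side of \eqref{excl1} is at most $CT^9$. Let
\[
Q=\{x\in W:0\le h_x\le\eps_0,\ \Lambda_x<K\}.
\]
If $x,y\in Q$ are $t_0$-linked, then $y=z(x)$ or $y$ is counted by $\Lambda_x$. Lemma \ref{lem:geom} thus gives $|Q|\le Ct_0^\alpha\ell n$ with probability $1-o(1)$. By \eqref{omega},
\[
p\,\eta(p)\le Cn^{-1}\E|Q|+CT^9\le CT^\alpha\ell^{1+\alpha}+o(1).
\]
Combining this with $\eta\le\ln2$ in \eqref{area} yields $\overline s(T)\le CT^\alpha\ell^{2+\alpha}$.\qed

\subsection{Proof of Theorem \ref{thm:above}$(i)$}
In the L\'evy model, a different argument removes the logarithms. Theorem \ref{thm:above}$(i)$ follows from \eqref{area} and the next proposition, which we will also use at $\alpha=1$.

\begin{proposition}\label{prop:chain}
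In the L\'evy model, for $p\in(0,1]$ and $t\ge T$,
\[
\limsup_{n}\eta(p)\le CT^\alpha p^{-1/2},\qquad\limsup_n\P(h_1^V\le t)\le Ct^\alpha.
\]
\end{proposition}

\begin{proof}
Write $[m]=\{1,\dots,m\}$. For $x\notin[m]$, let $h_x^{(m)}$ be the cost of $x$ with $W=[m]\cup\{x\}$. By exchangeability, the quantities
\[
\eta_m=\E\Ent(\sigma_x\mid\sigma_{[m]}),\qquad P_m(t)=\P(|h_x^{(m)}|\le t),\qquad\psi_m(t)=\E\min\bigl(1,e^{2\beta(t-h_x^{(m)})}\bigr)
\]
do not depend on $x$. Split $h_x^{(m)}$ into intervals of length $t\geq T$, and use \eqref{flip} for the negative values. Together with \eqref{omega}, this gives
\begin{equation}\label{tails}
\psi_m(t)\le C\sum_{k\ge1}e^{-2k}P_m(kt),\qquad\eta_m\le C\sum_{k\ge1}ke^{-2k}P_m(kT).
\end{equation}

\emph{Step 1: revealing one more spin.} Given the disorder and $\sigma_x$, the likelihood ratios $\exp(-2\beta h_x^{(m)})$ form a martingale in $m<x$. The function $u\mapsto\min(1,e^{2\beta t}u)$ is concave, so $\psi_m(t)$ is nonincreasing in $m$. On the event $\{h_x^{(m)}\le t\}$, the integrand of $\psi_m(t)$ equals $1$. Applying Jensen's inequality only on the complement, we obtain
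\begin{equation}\label{decrement}
\psi_m(t)-\psi_{m+1}(t)\ge\tfrac12\P\bigl(h_x^{(m)}\le t,\ h_x^{(m+1)}\ge t+T\bigr).
\end{equation}

\emph{Step 2: three spins with small costs.} Fix $t\ge T$, $m\le n/2$, $y=m+1$ and $x=n$. For another site $u\notin[m]$, let $\mathcal E_u$ be the event that the following conditions hold.
\begin{enumerate}
\item[(a)] Each of $|h_x^{(m)}|$, $|h_u^{(m)}|$, $|h_y^{(m)}|$ is at most $t$.
\item[(b)] The conditional law of $(\sigma_x,\sigma_u,\sigma_y)$ given $\sigma_{[m]}$ is within a factor $2$, pointwise, of the product of its marginals.
\item[(c)] $|\tau_{xu}|\le T$ and $|\tau_{uy}|\le T$.
\end{enumerate}
By exchangeability and Jensen's inequality, (a) has probability at least $P_m(t)^3-O(1/n)$. Condition (c) fails with probability $O(1/n)$. Under (a), each of the eight product probabilities is at least $(1+e^{2\beta t})^{-3}$. So if (b) fails, Pinsker's inequality bounds the relative entropy of the joint law with respect to the product from below, by a positive number depending only on $\beta t$. The mean of this relative entropy is $2\eta_m-\eta_{m+1}-\eta_{m+2}$, whose sum over $m$ is bounded. Hence
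\[
\P(\mathcal E_u)\ge P_m(t)^3-r_m,
\]
where $r_m\ge0$ and $\sum_{m\le n/2}r_m$ is bounded as $n\to\infty$.

\emph{Step 3: joining the three spins.} Start from a point of $\mathcal E_u$, and replace $\tau_{xu}$ and $\tau_{uy}$ by arbitrary values in $[20t,40t]$. Consider the costs with $W=[m]\cup\{x,u,y\}$. By (a)--(c) and \eqref{affine}, the new cost of $B\subset\{x,u,y\}$ differs by at most $6t$ from the sum of the new values on those of the two bonds that lie in $\partial B$. Thus the cost of $\{x,u,y\}$ is at most $6t$, and every other nonempty $B$ costs at least $14t$. The new configuration satisfies
\[
e^{-2\beta h_x^{(m)}}\ge\frac{e^{-12\beta t}}{1+3e^{-28}},\qquad e^{-2\beta h_x^{(m+1)}}\le2e^{-28\beta t}.
\]
It therefore belongs to the event $\mathcal C=\{h_x^{(m)}\le7t,\ h_x^{(m+1)}\ge7t+T\}$.

Let $\mathcal L_u=\{\tau_{xu},\tau_{uy}\in[20t,40t]\}$. The replacement increases both coordinates. Integrating over the new values and using Lemma \ref{lem:gauge} and \eqref{density}, we get
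\[
\P(\mathcal C\cap\mathcal L_u)\ge(ct^{-\alpha}/n)^2\,\P(\mathcal E_u).
\]
Also $\sum_{u\ne u'}\P(\mathcal L_u\cap\mathcal L_{u'})=O(n^{-2})$. Summing over $u$ and applying \eqref{decrement},
\begin{equation}\label{riccati}
\psi_m(7t)-\psi_{m+1}(7t)\ge\frac{c\,t^{-2\alpha}}{n}\bigl(P_m(t)^3-r_m\bigr)-O(n^{-2}).
\end{equation}

\emph{Step 4: closing the inequality.} For $p\le1/2$, let $\bar P(t,p)$ be the upper limit, as $n\to\infty$, of the average of $P_m(t)$ over $pn/2<m\le pn$. Sum \eqref{riccati} over this range. The left side is at most the average of $\psi_m(7t)$ over $pn/4<m\le pn/2$. By Jensen's inequality and \eqref{tails},
\[
p\,t^{-2\alpha}\bar P(t,p)^3\le C\sum_{k\ge1}e^{-2k}\bar P(7kt,p/2).
\]
Let $M$ be the supremum of $p^{1/2}t^{-\alpha}\bar P(t,p)$ over $t\ge T$ and $p\le1/2$. It is finite, since $M\le T^{-\alpha}$. The last display gives $M^3\le CM$. Hence $\bar P(t,p)\le Ct^\alpha p^{-1/2}$.

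By \eqref{tails} and the monotonicity of $\eta_m$, we have $\limsup_n\eta_{\lfloor pn\rfloor}\le CT^\alpha p^{-1/2}$ for $p\le 1/2$. The first claim follows because $\eta(p)\le\eta_{\lfloor pn/2\rfloor}+o(1)$. The second follows from \eqref{tails} and $\P(h_1^V\le t)\le\psi_{n-1}(t)\le\psi_m(t)$.
\end{proof}

\section{Establishing the Entropy Bound for $\alpha=1$}\label{sec:one}

Throughout this section, $\alpha=1$.

\begin{proposition}\label{prop:one}
For every $\gamma<1/2$ there is $C$ such that, for $\ell^{-2}\le p\le1$ and large $n$,
\[
\E_*\omega(h_x)\le CT\ell^{-\gamma}.
\]
\end{proposition}

By Proposition \ref{prop:excl}, the weight $\omega$ is carried by sites with small $\Lambda_x$. We will show that if this weight were large, then such sites would have neighbors of small cost at many scales, which is impossible.

\begin{proof}
Put $\mu=T^{-1}\E_*\omega(h_x)$. We may assume $\mu\ge1/\ell$. Let $Q_k=\{x\in W:\Lambda_x\le k\}$. By \eqref{excl2}, we can choose $K=C\ln\ell$ so that
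\begin{equation}\label{quiet}
\E_*[\omega(h_x);x\notin Q_K]\le T\ell^{-2}.
\end{equation}
Fix $t\in[t_0,\sqrt T]$. For $y\in W$, let $e=\{y,z(y)\}$, and let $\mathcal F$ be generated by $a$, $W$ and $(\tau_f)_{f\ne e}$. By \eqref{affine}, the only single-site costs that depend on $\tau_e$ are $h_y$ and $h_{z(y)}$. Therefore $\Lambda_y$ is $\mathcal F$-measurable, and changing $\tau_e$ changes any $\Lambda_x$ by at most $2$.

\emph{Step 1: many sites of $Q_K$ have cost of order $t$.} Suppose $b_y\ge\delta$. Then $2t\le b_y/\ell$, since $\delta\ge\ell^{-4}$ and $T$ is small. Given $\mathcal F$, the cost $h_y$ is a translate of $\tau_e$; let $\pi$ be its conditional density. By Lemma \ref{lem:gauge}, $\pi(h')\ge e^{-2}\pi(h)$ whenever $h\in[0,\eps_0]$, $h'\in(t,2t]$, and the value $h$ corresponds to $|g_e|\le\ell$. Multiply by $\omega(h)$ and integrate in $h$ and $h'$. Since $\int\omega\le T$, we obtain
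\[
T\,\P(t<h_y\le2t\mid\mathcal F)\ge ct\,\E\bigl[\omega(h_y);h_y\le\eps_0,\ |g_e|\le\ell\bigm|\mathcal F\bigr].
\]
The conditions $h_y\le\eps_0$, $|g_e|\le\ell$ and $b_y\ge\delta$ together remove at most $CT^9$ from $\E_*\omega(h_y)$. With \eqref{quiet}, this gives
\begin{equation}\label{step1}
\P_*(t<h_y\le2t,\ y\in Q_K,\ b_y\ge\delta)\ge c_0\mu t.
\end{equation}

\emph{Step 2: most of them are linked to many sites of $Q_{K+4}$.} Let $N_k(y)$ be the number of sites of $Q_k\setminus\{y,z(y)\}$ that are $2t$-linked to $y$. Let $N^0(y)$ be the value of $N_{K+2}(y)$ when $\tau_e$ is set to zero. Then $N^0(y)$ is $\mathcal F$-measurable, and
\[
N_K(y)\le N^0(y)\le N_{K+4}(y).
\]
Fix conjugate exponents $r,r'>1$, and let $\eps=c_1p\mu^{r'}$, with a small constant $c_1$ to be chosen. Consider the $\mathcal F$-measurable event
\[
\mathcal B=\{y\in Q_K,\ b_y\ge\delta,\ N^0(y)\le\eps/t\}.
\]
Each site satisfying $\mathcal B$ is $2t$-linked to at most $1+\eps/t$ other such sites. Since $\eps\ge c_1\ell^{-2-r'}$ is much larger than $t\ell$, Lemma \ref{lem:geom} gives $\P_*(\mathcal B)\le C\eps$. By \eqref{btail},
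\[
\E_*\bigl[(1+|g_e|)^rb_y^{-r};b_y\ge\delta\bigr]\le Cp^{1-r}.
\]
Lemma \ref{lem:flat} and H\"older's inequality now yield
\[
\P_*(t<h_y\le2t,\ \mathcal B)\le Ct\,\E_*\bigl[(1+|g_e|)b_y^{-1};\mathcal B\bigr]\le Ct(\eps/p)^{1/r'}.
\]
Choose $c_1$ so that this is at most $c_0\mu t/2$. Subtracting from \eqref{step1},
\begin{equation}\label{step2}
\P_*\bigl(t<h_y\le2t,\ N_{K+4}(y)>\eps/t\bigr)\ge c_0\mu t/2.
\end{equation}

\emph{Step 3: summing over scales.} Count the $2t$-linked pairs $(x,y)$ with $x\in Q_{K+4}$, $y\in W$ and $t<h_y\le2t$. By \eqref{step2}, their expected number is at least $c\mu\eps n$. In each such pair, $y=z(x)$ or $y$ is counted by $\Lambda_x$. Let $t$ run through the numbers $2^jt_0\le\sqrt T$, $j\geq0$. There are at least $c\ell$ of these, and they give disjoint sets of pairs. Each $x\in Q_{K+4}$ lies in at most $K+5$ pairs altogether. Therefore
\[
c\mu\eps\ell\le(K+5)p,\qquad\text{that is,}\qquad\mu^{1+r'}\le C\ell^{-1}\ln\ell.
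\]
Taking $r'$ close to $1$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:one}]
In both models, $\limsup_n\eta(p)\le CTp^{-1/2}$. For the L\'evy model this is Proposition \ref{prop:chain}. On the lattice, join $x$ to $z(x)$ by a shortest nearest-neighbor path. Then
\[
\Ent(\sigma_x\mid\sigma_{W\setminus\{x\}})\le\Ent(\sigma_x\sigma_{z(x)})\le\sum_{e\text{ on the path}}\Ent(\sigma_e).
\]
The path has mean length at most $Cp^{-1/d}\le Cp^{-1/2}$, so \eqref{bond} gives the claim.

In \eqref{area}, use this bound for $p<\ell^{-2}$. For $p\ge\ell^{-2}$, use \eqref{omega} and Proposition \ref{prop:one} with some $\gamma'\in(\gamma,1/2)$. We obtain $\overline s(T)\le CT(\ell^{-1}+\ell^{-\gamma'}\ln\ell)\le CT\ell^{-\gamma}$.
\end{proof}

\section{Establishing the Linear Law for $0<\alpha<1$}\label{sec:below}

We first prove the upper bound in Theorem \ref{thm:below}. By \eqref{lower}, it then remains to show that $\P(|h_x^V|\le T)\ge cT$ for all $x$ and large $n$. We do this separately for the two models.

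\subsection{The Upper Bound}
For a spanning forest $\mathcal T$ of $V$ with $k$ components, which may depend on the disorder,
\[
\Ent(\sigma)\le k\ln2+\sum_{e\in\mathcal T}\Ent(\sigma_e).
\]
On the lattice, take a nearest-neighbor spanning tree and use \eqref{bond}.

In the L\'evy model, the pairs with $|J_e|\ge u$ form an Erd\H{o}s--R\'enyi graph with mean degree of order $u^{-\alpha}$. The expected fraction of sites outside its largest component is at most $C\exp(-cu^{-\alpha})+o(1)$; see \cite{Bollobas}. Let $\mathcal T$ be the maximal spanning forest, for the weights $|J_e|$, of this graph with $u=T$. Then $\E k\le(CT+o(1))n$.

Let $\lambda_e$ be the largest $u$ such that the ends of $e$ are joined by a path of other pairs with $|J|\ge u$. It does not depend on $J_e$, and $e\in\mathcal T$ implies $|J_e|\ge\max(\lambda_e,T)$. By \eqref{density} and \eqref{bond},
\[
\E[\Ent(\sigma_e);e\in\mathcal T]\le\frac{CT}n\,\E\max(\lambda_e,T)^{-1-\alpha}.
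\]
Since $\limsup_n\P(\lambda_e<u)\le C\exp(-cu^{-\alpha})$ for every $u>0$, the last expectation is at most $C+o(1)$. Summing over $e$ gives $\overline s(T)\le CT$.

\subsection{The Lower Bound in the Lattice Model}
Fix $x$, a nearest neighbor $z$ of $x$, and $V'=V\setminus\{x\}$. Let $(v_y)_{y\in V'}$ be independent centered Gaussians with standard deviations $a_{xy}$. They will serve as the values of $\tau_{xy}$. The plan is to strengthen nearest-neighbor bonds of $V'$ just enough that these couplings cannot destabilize the other spins.

For $y\in V'$, let $y^{(k)}$ be obtained by rounding each coordinate of $y-x$ toward zero to a multiple of $2^k$, and adding back $x$. For $w\in V'\cap(x+2^k\mathbb Z^d)$, put
\[
B_k(w)=\sum_{y:\,y^{(k)}=w}v_y.
\]
Join $w$ to $w^{(k+1)}$, or to $z$ if $w^{(k+1)}=x$, by a shortest nearest-neighbor path in $V'$. Since $d\ge2$, its length is at most $C2^k$. Let $\Theta_e$ be the sum of $|B_k(w)|$ over all $(k,w)$ whose path uses $e$. Then $\Theta$ does not depend on $v_z$.

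For $D\subset V'$, telescope $\1_D(y)-\1_D(z)$ along the sequence $y^{(0)},y^{(1)},\dots$, with $z$ in place of the first occurrence of $x$. This gives
\begin{equation}\label{flow}
\Bigl|\sum_{y\in D}v_y\Bigr|\le\Bigl|\sum_{y\in V'}v_y\Bigr|+\sum_{e\in\partial D}\Theta_e.
\end{equation}
We have $\E|B_k(w)|\le C2^{kd/2}|w-x|^{-d/\alpha}$. Since $d/\alpha>d\ge1+d/2$,
\[
\E\|\Theta\|_1\le C\sum_{k\ge0}2^{k(1+d/2-d/\alpha)}\le C.
\]

Let $\tau'$ and $\Xi'$ refer to the system on $V'$. Define $\tau$ to be $\tau'+\Theta$ on the pairs inside $V'$, and set $\tau_{xy}=v_y$. Then $h_x^V=\sum_yv_y$. If $|\sum_yv_y|\le T$, then \eqref{flow} and the symmetry $D\leftrightarrow V\setminus D$ show that $\Xi(\tau)\le2e^2\,\Xi'(\tau')$. Apply Lemma \ref{lem:gauge} to both systems, and change variables at fixed $v$. With $\E'$ denoting expectation in the system on $V'$, we get
\[
\P(|h_x^V|\le T)\ge e^{-2}\,\E\Bigl[\1_{\{|\sum_yv_y|\le T\}}\,\E'\exp\Bigl(-\sum_e\Theta_e\tau'_e-\frac12\sum_e\Theta_e^2\Bigr)\Bigr].
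\]
For nearest neighbors, $\E'|\tau'_e|\le1$. By Jensen's inequality, the inner expectation is at least $\exp(-\|\Theta\|_1-\|\Theta\|_1^2/2)$. With probability at least $1/2$, both $\|\Theta\|_1$ and $|\sum_{y\ne z}v_y|$ are bounded by a constant. Integrating over the standard Gaussian $v_z$ gives $\P(|h_x^V|\le T)\ge cT$.\qed

\subsection{The Lower Bound in the L\'evy Model}
Here the neighbors of a site are far from one another, so there are no short paths to strengthen. We show instead that they are usually rigid already. Given the disorder and the sample $\sigma$, let
\[
\pi_{yz}=G(\{\sigma':\sigma'_y\sigma'_z\ne\sigma_y\sigma_z\}).
\]

\begin{lemma}\label{lem:rigid}
For every $\gamma<1$ and $t\ge T$, we have $\limsup_n\P(\pi_{12}\ge e^{-\beta t})\le Ct^\gamma$. The same holds for the system with one site removed.
\end{lemma}
\begin{proof}
We may assume that $t$ is small. Draw $M=\lceil e^{\beta t}\rceil$ further samples from $G$. Write $y\sim z$ if $\sigma_y\sigma_z$ has the same value in all $M+1$ samples. This is an equivalence relation.

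Given the disorder, the ends of $e$ are inequivalent with probability at most
\[
\min\bigl(1,(M+1)e^{-2\beta|J_e+\theta_e|}\bigr).
\]
The integral of this expression over $J_e$ is at most $Ct$. Let $R$ be the number of pairs with inequivalent ends and $|J_e|\ge u$. By \eqref{density}, $\E R\le Cntu^{-1-\alpha}$.

Take $u=c\ln^{-1/\alpha}(1/t)$ with $c$ small. By the Chernoff bound and a union bound, with probability $1-o(1)$ every set $D$ with $tn\le|D|\le n/2$ has at least $cu^{-\alpha}|D|$ boundary pairs with $|J_e|\ge u$. If the largest equivalence class has $(1-\zeta)n$ sites, then some union of classes has size between $\zeta n/3$ and $n/2$. Hence $\zeta\le3t+Cu^\alpha R/n$ on this event. By exchangeability,
\[
\P(1\not\sim2)\le2\E\zeta+o(1)\le Ct/u+o(1).
\]
Finally, if $\pi_{12}\ge1/M$, then $1\not\sim2$ with conditional probability at least $1-e^{-1}$.
\end{proof}

Fix a site $x$. In the rest of the proof, $\langle\cdot\rangle$, $\sigma$ and $\pi_{yz}$ refer to the system without $x$. They are independent of the couplings $J_y:=J_{xy}$. With $X(\sigma')=\sum_yJ_y\sigma'_y$, summing over the spin at $x$ gives
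\begin{equation}\label{cavity}
\P(|h_x^V|\le T)=\E\frac{\langle\1_{\{|X|\le T\}}\cosh\beta X\rangle}{\langle\cosh\beta X\rangle}\ge\E\frac{\1_{\{|X(\sigma)|\le T\}}}{\langle\cosh\beta X\rangle}.
\end{equation}
We will build an event of probability at least $cT$ on which $|X(\sigma)|\le T$ and $\langle\cosh\beta X\rangle\le C$.

Fix $\gamma\in(\alpha,1)$ and small constants $0<r_0<r_1$. Put
\[
u_0=T^{2/(1-\alpha)},\qquad t_1=\frac{5T\ell}{1-\alpha}.
\]
Take an ordered pair $(z,w)$ of distinct sites other than $x$, and let $Y$ be the set of the remaining sites other than $x$. Define
\[
\varphi_y=T\ln(1/\pi_{zy}),\qquad m(t)=\sum_{y\in Y}|J_y|\1_{\{\varphi_y\le t\}}.
\]
The event $\{|J_y|\le r_0\text{ for all }y\in Y\}$ has probability at least a constant depending on $r_0$. We claim that, conditionally on it, the following hold together with probability at least $1/2$.
\begin{enumerate}
\item[(a)] $\sum_{y\in Y}|J_y|\le r_1/2$ and $\varphi_w\ge100r_1$.
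\item[(b)] Among $y\in Y$, the values $|J_y|\le u_0$ sum to at most $T$, and at most $1/u_0$ values exceed $u_0$.
\item[(c)] $m(t_1)\le T$, and $m(t)\le t/8$ for all $t=2^jt_1\le8r_1$, $j\geq 0$.
\end{enumerate}
The conditioning keeps the couplings independent and at most doubles their densities. Since $\alpha<1$, \eqref{density} gives
\[
\E[|J_y|;|J_y|\le u]\le Cu^{1-\alpha}/n,\qquad\E\min(1,|J_y|/u)\le Cu^{-\alpha}/n.
\]
We use Markov's inequality and Lemma \ref{lem:rigid}, omitting $o(1)$ terms. Condition (a) fails with probability at most $Cr_0^{1-\alpha}/r_1+Cr_1^\gamma$, and (b) fails with probability at most $CT$. For $t\ge T$,
\[
\P(m(t)>u)\le\sum_{y\in Y}\E\min(1,|J_y|/u)\,\P(\varphi_y\le t)\le Cu^{-\alpha}t^\gamma.
\]
So (c) fails with probability at most $CT^{-\alpha}t_1^\gamma+Cr_1^{\gamma-\alpha}$. The claim follows by choosing $r_1$, then $r_0$, then $T$ small. Note that (a) and (c) imply $m(t)\le t/4$ for every $t\ge t_1$.

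We have not yet used $J_z$ and $J_w$. Require that $J_z\sigma_z\in[2r_1,3r_1]$ and $|X(\sigma)|\le T$. By (a), this confines $J_w\sigma_w$ to an interval of length $2T$ inside $[-4r_1,-r_1]$. By \eqref{density}, the conditional probability of these requirements is at least $cT/n^2$. The resulting events are disjoint for different ordered pairs $(z,w)$, so their union has probability at least $cT$.

It remains to bound $\langle\cosh\beta X\rangle$ on such an event. Given a configuration $\sigma'$, reverse it globally if necessary so that $\sigma'_z=\sigma_z$. Let $D=\{y:\sigma'_y\ne\sigma_y\}$. Then
\[
|X(\sigma')|\le T+2\sum_{y\in D}|J_y|,\qquad\langle\1_{\{y\in D\}}\rangle=e^{-\beta\varphi_y}.
\]
Among the $y\in D$ with $|J_y|>u_0$, let $y^*$ maximize $\varphi_y$. If there is no such site, or if $\varphi_{y^*}\le t_1$, then $w\notin D$, and $\sum_{y\in D}|J_y|\le2T$ by (b) and (c). Otherwise,
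\[
\sum_{y\in D}|J_y|\le T+m(\varphi_{y^*})+4r_1\1_{\{w\in D\}}\le T+0.3\,\varphi_{y^*}.
\]
Summing over the possible values of $y^*$, and using $e^{-0.4\beta t_1}=u_0$, we conclude that
\[
\langle\cosh\beta X\rangle\le e^5+e^3\sum_{y:\,|J_y|>u_0,\ \varphi_y>t_1}e^{-0.4\beta\varphi_y}\le e^5+e^3(1+u_0^{-1})u_0\le C.
\]
Now \eqref{cavity} gives $\P(|h_x^V|\le T)\ge cT$. This completes the proof of Theorem \ref{thm:below}.\qed

\end{document}
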